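\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{$L^{2}$-Betti numbers of matrix groups over rigid and non-rigid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an infinite associative ring and $E_n(R)$ its elementary group. Ji and Ye proved that $b_i^{(2)}(E_n(R))=0$ for $i\le n-2$ when $R$ is $(n-1)$-rigid. We prove that $2$-rigidity is enough for every $n$: it suffices that each equation $ax+by=0$ has infinitely many solutions. This hypothesis cannot be dropped. We construct a finitely generated domain $R$ with $b_i^{(2)}(E_n(R))=\infty$ for all $i\ge2$ and all $n\ge4$. The vanishing does persist for free algebras and group rings of free groups, and all $L^2$-Betti numbers of the noncommutative universal lattices $E_n(\Z\langle x_1,\dots,x_d\rangle)$, $n\ge3$, are zero.
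\end{abstract}

\maketitle

\section{Introduction}

This article determines how much rigidity a ring needs in order to force the $L^2$-Betti numbers of its matrix groups to vanish below the rank. We begin with some background.

For a discrete group $G$ with group von Neumann algebra $\N G$, the $L^2$-Betti numbers are
\[
b_i^{(2)}(G)=\dim_{\N G}\Ho_i(G;\N G)\in[0,\infty]
\]
(cf.\ \cite{lu}, Chapter 6). We call $G$ \emph{$L^2$-acyclic} if they are all zero. Rings are associative with identity. We write $e_{ij}(r)$ for the elementary matrices over a ring $R$, and $E_n(R)$ for the subgroup of $\GL_n(R)$ that they generate.

Bader--Furman--Sauer \cite{bf} proved that $b_i^{(2)}(\SL_n(R))=0$ for $i\le n-2$ when $R$ is an infinite commutative domain. Ji and Ye \cite{jy} call an infinite ring \emph{$k$-rigid} if all homomorphisms of right modules $R^k\to R^{k-1}$ have infinite kernel. The condition becomes stronger as $k$ grows, and $1$-rigid just means infinite. Their main theorem says that $b_i^{(2)}(E_n(R))=0$ for $i\le n-2$ when $R$ is $(n-1)$-rigid. We replace this hypothesis by one that does not depend on $n$.

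\begin{theorem}\label{main}
Let $R$ be a $2$-rigid ring, $n\ge3$ and $E_n(R)\le G\le \GL_n(R)$. Then
\[
b_i^{(2)}(G)=0\qquad\text{for } 0\le i\le n-2.
\]
If in addition $R$ fails to be $k$-rigid for some $k$, then $G$ is $L^2$-acyclic.
\end{theorem}

There are prime $2$-rigid rings with $R^2\cong R^3$ (Example \ref{eg}), so the hypothesis is strictly weaker than that of \cite{jy} for every $n\ge4$. The range of degrees is optimal, since $b_{n-1}^{(2)}(\SL_n(\mathbb F_q[t]))\ne0$ (cf.\ \cite{pst}).

\begin{corollary}\label{cor}
Let $R$ be an infinite algebra over a field, with no free subalgebra on two generators. Then $b_i^{(2)}(E_n(R))=b_i^{(2)}(\GL_n(R))=0$ for $n\ge3$ and $0\le i\le n-2$.
\end{corollary}

It is natural to ask whether any rigidity is needed. None is needed in degrees $0$ and $1$. Indeed, for $n\ge3$ the group $E_n(R)$ is a directed union of groups with property (T) by Ershov--Jaikin-Zapirain \cite{ej}, so its first $L^2$-Betti number is zero (see also Fern\'os \cite{fe}). In all other degrees the vanishing fails, and one ring shows this for all $n\ge4$ at once.

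\begin{theorem}\label{main2}
Let $\Lambda$ be $\Z$ or $\mathbb F_p$. There is a finitely generated $\Lambda$-algebra $R\supset\Lambda$ without zero divisors such that
\[
b_i^{(2)}(G)=\infty\qquad\text{for all } i\ge2,
\]
whenever $n\ge4$ and $E_n(R)\le G\le\GL_n(R)$.
\end{theorem}

Thus, for every $n\ge4$, the least $k$ for which $k$-rigidity forces vanishing up to degree $n-2$ is $k=2$.

Rigidity is nevertheless not necessary for vanishing. The standard examples of rings that are not $2$-rigid are free algebras and group rings of free groups, on at least two generators. For these we prove the following.

\begin{theorem}\label{main3}
Let $F$ be a nontrivial free monoid or free group, and let $\Lambda\neq0$ be a ring that is commutative, or left and right noetherian. Let $R=\Lambda[F]$, $n\ge3$ and $E_n(R)\le G\le\GL_n(R)$.
\begin{enumerate}
\item[(i)] We have $b_i^{(2)}(G)=0$ for $0\le i\le n-2$.
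\item[(ii)] If $\Lambda=\Z$ and $F$ is a free monoid, then $G$ is $L^2$-acyclic. In particular, so are the noncommutative universal lattices $E_n(\Z\langle x_1,\dots,x_d\rangle)$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} uses stabilizers of vectors, as in \cite{bf,jy}. The new point is to choose a vector whose entries generate a very small right ideal. The ring in Theorem \ref{main2} is a variant of the universal rings of Bergman \cite{be1}; Gerasimov \cite{ge} used free products of rings to show that $E_n(R)$ need not be normal in $\GL_n(R)$. We detect the homology by projections onto cosets, an idea taken from the theory of hyperbolically embedded subgroups \cite{dgo,fps}. Theorem \ref{main3} uses an analogue of the Bruhat--Tits building (cf.\ \cite{gr}). Its construction rests on a form of Cohn's weak algorithm \cite{co3} and of the geometric version due to Hog-Angeloni \cite{ha} (see also Avramidi--Delzant \cite{ad}).

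\section{Stabilizers and projections}

Induction along an inclusion of groups $L\le G$ is exact and preserves the von Neumann dimension (\cite{lu}, Theorem 6.29). We may therefore compute the dimensions of homology groups of subgroups, and of images of maps between them, with coefficients in $\N G$. The next facts are standard (cf.\ \cite{lu}, Theorems 6.54 and 7.2).

\begin{lemma}\label{std}
\begin{enumerate}
\item[(i)] Infinite amenable groups are $L^2$-acyclic.
\item[(ii)] Vanishing of $b_i^{(2)}$ for all $i\le d$ passes from a normal subgroup to the whole group, and from a directed system of subgroups to its union.
\item[(iii)] A direct product of $d+1$ infinite groups has $b_i^{(2)}=0$ for $i\le d$.
\item[(iv)] Passing to a subgroup of finite index, or to a quotient by a finite normal subgroup, multiplies all $L^2$-Betti numbers by a positive integer.
\end{enumerate}
\end{lemma}

Our vanishing criterion is a version of the $s$-normality criterion of \cite{bf}, Theorem 1.3. A space is called $k$-acyclic if it is nonempty and its reduced integral homology vanishes in degrees at most $k$.

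\begin{lemma}\label{crit}
Let $G$ act on a simplicial complex $U$ so that the stabilizer of every simplex is $L^2$-acyclic. Suppose that some $(d-1)$-acyclic $G$-space $Z$ maps equivariantly to $U$. Then $b_i^{(2)}(G)=0$ for $i\le d$.
\end{lemma}

\begin{proof}
After barycentric subdivision, stabilizers fix their simplices pointwise and are still $L^2$-acyclic. We use Borel equivariant homology. The spectral sequence
\[
E^1_{pq}=\bigoplus_{\tau}\Ho_q(G_\tau;\N G)\Longrightarrow \Ho^G_{p+q}(U;\N G),
\]
where $\tau$ runs over the orbits of $p$-simplices, shows that $\Ho_i^G(U;\N G)$ has dimension zero. The map $\Ho_i^G(Z;\N G)\to\Ho_i(G;\N G)$ factors through this module. It is surjective for $i\le d$ because $Z$ is $(d-1)$-acyclic.
\end{proof}

The following lemma will give non-vanishing.

\begin{lemma}\label{proj}
Let $H\le\Gamma$, let $\Theta\subset H$ be a finite set containing $1$, and let $\pi:\Gamma\to H$ be a map such that:
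\begin{enumerate}
\item[(a)] $\pi(1)=1$ and $\pi(hu)=h\pi(u)$ for $h\in H$, $u\in\Gamma$; moreover $\pi(uh)=\pi(u)$ if $u\notin H$;
\item[(b)] for each $g\in\Gamma$, the elements $u$ with $\pi(u)^{-1}\pi(ug)\notin\Theta$ lie in finitely many cosets $Hu$.
\end{enumerate}
Then the kernel of $\Ho_k(H;\N\Gamma)\to\Ho_k(\Gamma;\N\Gamma)$ has dimension at most $|\Theta|^k$.
\end{lemma}

\begin{proof}
Let $C_*(H)\subset C_*(\Gamma)$ be the homogeneous bar resolutions. The tuples $(h_0,\dots,h_k)$ with all $h_i^{-1}h_j\in\Theta$ span a subcomplex $C^\Theta_*\subset C_*(H)$. In degree $k$ it is a free $\Z H$-summand of rank at most $|\Theta|^k$. Put $\bar C_*=C_*(H)/C_*^\Theta$ and define
\[
\Phi:C_*(\Gamma)\to\Z\Gamma\otimes_H\bar C_*,\qquad
\Phi(g_0,\dots,g_k)=\sum_{Hu\in H\backslash\Gamma}u^{-1}\otimes(\pi(ug_0),\dots,\pi(ug_k)).
\]
By (a), each term depends only on $Hu$. The sum is finite by (b), applied to the elements $g_i^{-1}g_j$. Hence $\Phi$ is a chain map, and reindexing the sum shows that it is $\Gamma$-equivariant.

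If all $g_i$ lie in $H$, then by (a) only the trivial coset contributes. So the restriction of $\Phi$ to $C_*(H)$ is the quotient map. The kernel in question therefore dies in $\Ho_k(\N\Gamma\otimes_H\bar C_*)$. It is thus contained in the image of $\Ho_k(\N\Gamma\otimes_HC_*^\Theta)$, which has dimension at most $|\Theta|^k$.
\end{proof}

Let $F_2$ be the free group of rank two and $k\ge2$. The Stallings--Bieri group $\SB_k$ is the kernel of the map $F_2^k\to\Z$ that sends all standard generators to $1$. It is finitely generated, and finitely presented for $k\ge3$ (cf.\ \cite{bi}). As a subgroup of a product of free groups, it has a bi-invariant total order.

\begin{lemma}\label{sb}
For $H=\SB_k$, the image of $\Ho_k([H,H];\N H)\to\Ho_k(H;\N H)$ has infinite dimension.
\end{lemma}

\begin{proof}
Put $P=F_2^k$ and $L=[F_2,F_2]$. Any two elements of one factor can be moved into $H$ by multiplying them by powers of a fixed generator of another factor. This does not change their commutator, so $[H,H]=L^k$.

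In the exact sequence
\[
\Ho_1(L;\N F_2)\to\Ho_1(F_2;\N F_2)\to\Ho_1(\Z^2;\Ho_0(L;\N F_2)),
\]
the middle term has dimension $1$. The last term has dimension $0$, as $L$ is infinite. So some class $z$ in the first term has nonzero image.

Let $C_*$ be the cellular chain complex of the product of $k$ Cayley trees of $F_2$. For any subgroup $P_0\le P$, the module $\Ho_k(P_0;\N P)$ consists of the cycles in $\N P\otimes_{P_0}C_k$. The cross product $z^{\times k}$ is such a cycle for $P_0=L^k$. Its image in $\N P\otimes_PC_k$ is nonzero, since a tensor product of nonzero operators is nonzero. Hence its image $y$ in $\N P\otimes_HC_k$ is nonzero.

The last module is free on the $H$-orbits of $k$-cells. The group $P/H\cong\Z$ acts on it $\N P$-linearly by $\xi\otimes c\mapsto\xi p^{-1}\otimes pc$. This action permutes the summands freely and preserves the image of $\Ho_k(L^k;\N P)$. Infinitely many translates of $y$ have pairwise disjoint supports, so that image contains an infinite direct sum of copies of $\N P\cdot y$. A nonzero submodule of a free $\N P$-module has positive dimension, and the lemma follows.
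\end{proof}

\section{Rigidity of rings}

In this section, modules are right modules and ideals are two-sided unless stated otherwise. An ideal is \emph{locally finite} if each of its finite subsets lies in a finite, possibly non-unital, subring. A ring is \emph{semiprime} if it has no nonzero ideal of square zero.

\begin{lemma}\label{lf}
If $R$ has no nonzero locally finite ideal, then $bRa$ is zero or infinite for all $a,b\in R$.
\end{lemma}

\begin{proof}
The additive group $W=bRa$ satisfies $WRW\subset W$. If $W$ is finite, then $\sum_{r,s\in S}rWs$ is a finite subring for every finite $S\subset R$. So $W$ generates a locally finite ideal.
\end{proof}

\begin{lemma}\label{pigeon}
Let $K\ne0$ and $M$ be modules and $j,k\ge1$. If $K^{\oplus j^k}$ embeds in $M^{\oplus k}$, then $(K')^{\oplus j}$ embeds in $M$ for some nonzero submodule $K'\subset K$.
\end{lemma}

\begin{proof}
Note first that a nonzero submodule of $(K')^{\oplus j}$ contains a copy of a nonzero submodule of $K'$. To see this, take a nonzero element $v$ of it with the fewest nonzero coordinates. Projection to one of these coordinates is injective on $vR$.

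We use induction on $k$, the case $k=1$ being trivial. Write $K^{\oplus j^k}=B_1\oplus\dots\oplus B_t$ with $t=j^{k-1}$ and $B_s=K^{\oplus j}$. Let $L$ be the kernel of the map to the last copy of $M$. Suppose that the conclusion fails. Then $L$ meets $(K')^{\oplus j}\subset B_s$ nontrivially for every $s$ and every nonzero $K'\subset K$. By the first paragraph we can successively choose $K\supset K_1\supset\dots\supset K_t\ne0$ such that $K_s$ embeds in $L\cap B_s$. Now $K_t^{\oplus t}$ embeds in $L$, which embeds in $M^{\oplus(k-1)}$. The induction hypothesis gives a contradiction.
\end{proof}

\begin{proposition}\label{small}
Let $R$ be a semiprime ring in which the number of terms in a direct sum of nonzero ideals is bounded. Suppose that $R^2$ does not embed in $R$, but $R^{k+1}$ embeds in $R^k$ for some $k$. Then for every $j\ge1$ there is $a\in R$ such that the kernel of every homomorphism $R^2\to(aR)^{\oplus j}$ contains a vector $u$ with $uRa\ne0$.
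\end{proposition}

\begin{proof}
Take a direct sum $I_1\oplus\dots\oplus I_r$ of nonzero ideals with $r$ maximal. Its left annihilator is an ideal, which meets it trivially as $R$ is semiprime. This annihilator is zero by maximality. Also by maximality, two nonzero ideals contained in $I_l$ have nonzero intersection, and hence nonzero product. Thus
\begin{equation}\label{prime}
bRa\ne0\quad\text{for all nonzero } a,b\in I_l.
\end{equation}

We claim that one of these ideals, say $I$, has the property that no homomorphism $R^2\to I$ is injective on $I^{\oplus2}$. Otherwise choose $f_l:R^2\to I_l$ injective on $I_l^{\oplus2}$, for each $l$. If $\sum_lf_l(u)=0$, then each $f_l(u)=0$, and so $uI_l\subset\ker f_l\cap I_l^{\oplus2}=0$. Hence $u=0$, and $\sum_l f_l$ embeds $R^2$ in $R$. This proves the claim.

Iterating the given embedding, we embed $R^N$ in $R^k$ for every $N$. Such a map is left multiplication by a matrix, so it embeds $I^{\oplus N}$ in $I^{\oplus k}$. By Lemma \ref{pigeon}, there is a nonzero $a\in I$ such that $(aR)^{\oplus j}$ embeds in $I$. By the claim, any homomorphism $R^2\to(aR)^{\oplus j}$ kills a nonzero $u\in I^{\oplus2}$. Finally $uRa\ne0$ by (\ref{prime}).
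\end{proof}

\begin{example}\label{eg}
Let $L$ be the Leavitt $\Q$-algebra with a universal isomorphism $L^2\cong L^3$. It is a domain (cf.\ \cite{co1}), so the left module $L^2$ is not cyclic. The same is then true of $A^2$ for any $\Q$-algebra $A$ that maps to $L$. Hence every equation $ax+by=0$ over $A$ has a nonzero solution in the left module $N=\bigoplus_{a,b}A^2/A(a,b)$.

Let $A'$ be the free product over $\Q$ of $\Q[t]$ and the square-zero extension $A\oplus(N\otimes_\Q A)$. It retracts onto $A$, and $atb\ne0$ for nonzero $a,b\in A$. The union $R$ of $L\subset L'\subset L''\subset\cdots$ is therefore prime and $2$-rigid. Since $R^2\cong R^3$, neither $R$ nor its opposite ring is $3$-rigid.
\end{example}

\section{A non-rigid domain}\label{dom}

We now construct the ring of Theorem \ref{main2}. Fix $\Lambda=\Z$ or $\mathbb F_p$. List the pairs $(n,k)$ with $n\ge4$ and $k\ge2$ as $(n_m,k_m)$, $m\ge1$. For each $m$, take a separate copy $H_m$ of $\SB_{k_m}$ with a finite symmetric generating set $S_m\not\ni1$. When $m$ is understood, we write $n=n_m$ and $c=\lceil n/2\rceil$. Note that $c\le n-2$.

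To each $h\in H_m$ we attach an $n\times n$ matrix $[h]$, whose entries are constants or letters of an alphabet.
\begin{itemize}
\item We put $[1]=I_n$. For $s\in S_m$, the upper left $c\times c$ block of $[s]$ is $I_c$, and the other entries are new letters. Let $Y_m$ be the finite set of all these letters.
\item Choose $T_m\subset H_m\setminus(S_m\cup\{1\})$ with $|T_m|=|Y_{m+1}|$. The entries $[t]_{11}$, $t\in T_m$, are the elements of $Y_{m+1}$ in some order.
\item All remaining entries are new letters.
\end{itemize}
New letters are pairwise distinct, and those introduced for $H_m$ have \emph{level} $m$. Thus $[t]_{11}$ has level $m+1$ for $t\in T_m$. Let $R$ be the free $\Lambda$-algebra on all letters, modulo the entries of the matrices
\[
r(g,h)=[g][h]-[gh]\qquad(g,h\in H_m,\ m\ge1).
\]
We read these relations as rewriting rules
\begin{equation}\label{rule}
[g]_{in}[h]_{nj}\longrightarrow[gh]_{ij}-\sum_{l<n}[g]_{il}[h]_{lj}\qquad(g,h\in H_m\setminus\{1\}).
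\end{equation}
A word is \emph{normal} if it contains no left-hand side of (\ref{rule}).

\begin{lemma}\label{basis}
The algebra $R$ is finitely generated, and the normal words form a $\Lambda$-basis. The normal form of a word $w$ involves only words of length at most $|w|$. In those of length $|w|$, each letter has level at least that of the letter of $w$ in the same position.
\end{lemma}

\begin{proof}
The subalgebra generated by $Y_m$ contains all entries of $[h]$ for $h\in H_m$. In particular it contains $Y_{m+1}$. So $Y_1$ generates $R$.

Give a new letter $[h]_{ij}$ of level $m$ the weight $\delta_{in}+\delta_{jn}$, multiplied by $3$ if $h\in T_m$. The letters in $Y_{m+1}$ have weight at most $2$. Therefore, for $g\neq1$ and $l<n$, the entry $[g]_{il}$ is a constant or a letter lighter than $[g]_{in}$. The same holds for $[g]_{lj}$ and $[g]_{nj}$. Compare words first by length and then by total weight. This partial order is compatible with concatenation and has no infinite descending chain, and the rules (\ref{rule}) decrease it.

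By the diamond lemma (\cite{be2}, Theorem 1.2), it remains to resolve the overlaps $[f]_{in}[g]_{nn}[h]_{nj}$ relative to this order. In the free algebra,
\[
r(f,g)[h]-[f]r(g,h)=r(f,gh)-r(fg,h).
\]
The $(i,j)$ entry expresses $r(f,g)_{in}[h]_{nj}-[f]_{in}r(g,h)_{nj}$ in terms of $r(f,gh)_{ij}$, $r(fg,h)_{ij}$, and the elements $r(f,g)_{il}[h]_{lj}$, $[f]_{il}r(g,h)_{lj}$ with $l<n$. All their leading words are smaller than the overlap, as required. The last two assertions hold for a single application of (\ref{rule}), and hence in general.
\end{proof}

\begin{lemma}\label{domain}
The ring $R$ has no zero divisors.
\end{lemma}

\begin{proof}
It suffices to treat the graded ring $\bigoplus A_p$ associated with the length filtration. Suppose that $ab=0$ with $0\ne a\in A_p$ and $0\ne b\in A_q$. Then $p,q\ge1$. The kernel of $A_p\otimes A_q\to A_{p+q}$ is spanned by the tensors
\begin{equation}\label{tensor}
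\sum_{l=1}^n u[g]_{il}\otimes[h]_{lj}v,
\end{equation}
where $g,h\ne1$ lie in the same $H_m$, the words $u[g]_{in}$ and $[h]_{nj}v$ are normal of lengths $p$ and $q$, and constant entries are read as zero. Indeed, by induction on weight, every tensor is congruent modulo these to a combination of tensors $u'\otimes v'$ with $u'v'$ normal.

Write $a\otimes b\ne0$ as a combination of the tensors (\ref{tensor}). Choose one that has a coefficient $\kappa\ne0$, with $m$ as small as possible. For $l,l'\in\{n-1,n\}$, the entries $[g]_{il}$ and $[h]_{l'j}$ are letters of level $m$, since $c\le n-2$. Consider the coefficient of $u[g]_{il}\otimes[h]_{l'j}v$ in $a\otimes b$. By Lemma \ref{basis}, a summand of a tensor (\ref{tensor}) cannot contribute if one of the two letters next to the sign $\otimes$ has level greater than $m$. All other nonzero summands are tensor products of normal words, and they are pairwise distinct. So the coefficient is $\kappa\delta_{ll'}$. This gives a $2\times2$ minor $\kappa^2\neq0$ of the coefficient matrix of $a\otimes b$, which has rank one. This is a contradiction.
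\end{proof}

For the rest of this section, fix $m$ and a bi-invariant order on $H=H_m$. Put $K=\{1\}\cup S_m\cup T_m$, so that all entries of $[h]$ are letters of level $m$ when $h\notin K$. In matrix products we write $h$ for $[h]$.

\begin{lemma}\label{comm}
The image of $[H,H]$ in $\GL_n(R)$ lies in $E_n(R)$.
\end{lemma}

\begin{proof}
Let $L$ be the lower right copy of $\GL_{n-c}(R)$. It normalizes the groups generated by the $e_{1j}(r)$ and by the $e_{j1}(r)$. These generate $E_n(R)$, so $L$ normalizes $E_n(R)$. Block row and column operations show that $[s]\in E_n(R)L$ for $s\in S_m$. Since $2(n-c)\le n$, Whitehead's lemma gives $[L,L]\le E_n(R)$. Thus $E_n(R)L/E_n(R)$ is abelian.
\end{proof}

Write $E_{ij}w$ for the matrix whose only nonzero entry is the word $w$, in position $(i,j)$. Let $\Omega$ be the set of those $E_{ij}w$ for which $[f]_{1i}\,w\,[f']_{j1}$ is normal, where $f,f'\in H\setminus K$. This does not depend on the choice of $f,f'$.

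\begin{lemma}\label{bimod}
The matrices $h$ and $g\omega h$, where $g,h\in H$ and $\omega\in\Omega$, form a $\Lambda$-basis of $M_n(R)$.
\end{lemma}

\begin{proof}
We show that $E_{ij}w$ lies in their span for every normal $w$, by induction on $\delta_{in}+\delta_{jn}$. In each case we find one of the listed matrices that agrees with $E_{ij}w$ except in positions where this number is smaller.

If $i=j=n$ and $w=[h]_{nn}$ with $h\in H$, take $h$. This includes the empty word $[1]_{nn}$. Otherwise we trim $w$ at both ends. If $i=n$ and $w$ begins with a letter $[g]_{ni'}$ of level $m$, remove that letter; if not, put $g=1$ and $i'=i$. If $j=n$ and $w$ ends with a letter $[h]_{j'n}$ of level $m$, remove it; if not, put $h=1$ and $j'=j$. Let $w'$ be the remaining word. Since $w$ is normal and the first case is excluded, $\omega=E_{i'j'}w'$ lies in $\Omega$. Take $g\omega h$.

Given finitely many of the listed matrices, we can choose $f,f'\in H$ so that all the elements $fg$, $hf'$ and $fhf'$ that arise lie outside the finite set $K$. We call such a pair \emph{generic}. For $\omega=E_{ij}w$ we have
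\begin{equation}\label{test}
(fhf')_{11}=[fhf']_{11},\qquad (f\,g\omega h\,f')_{11}=[fg]_{1i}\,w\,[hf']_{j1}.
\end{equation}
These are pairwise distinct normal words, which proves linear independence.
\end{proof}

Give $h$ degree $0$, and give $g(E_{ij}w)h$ degree $|w|+1$ for $E_{ij}w\in\Omega$. For a nonzero matrix $a$, let $\deg a$ be the largest degree of a basis element occurring in $a$. If $\deg a>0$, consider the basis elements $g\omega h$ of top degree in $a$. Let $\lambda(a)$ be the greatest $g$ and $\rho(a)$ the greatest $h$ among them. For $h,h'\in H$ we have $\deg(hah')=\deg a$ and $\lambda(hah')=h\lambda(a)$.

\begin{lemma}\label{add}
If $a$ and $b$ have positive degrees and $\rho(a)\lambda(b)\notin K$, then $\deg(ab)=\deg a+\deg b$.
\end{lemma}

\begin{proof}
Put $d=\deg a$ and $d'=\deg b$. Choose $f,f'$ generic for the basis elements occurring in $a$, $b$ and $ab$. By (\ref{test}), we must show that the longest normal words in $(fabf')_{11}$ have length $d+d'+1$.

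A pair of basis elements $g(E_{ij}w)h$ of $a$ and $g'(E_{i'j'}w')h'$ of $b$ contributes a multiple of
\begin{equation}\label{word}
[fg]_{1i}\,w\,[hg']_{ji'}\,w'\,[h'f']_{j'1}.
\end{equation}
This has length at most $d+d'+1$. A pair in which one element is not of top degree, including degree $0$, gives only shorter words.

For a pair of top degree, the factor $[hg']_{ji'}$ is in position $d+1$. If it is a constant, we again get shorter words. If it has level $m+1$, then every word of full length in the normal form has a letter of level greater than $m$ in position $d+1$, by Lemma \ref{basis}. If it has level $m$, then (\ref{word}) is already normal, and it determines $g$, $E_{ij}w$, $hg'$, $E_{i'j'}w'$ and $h'$.

Now take a pair of top degree with $h=\rho(a)$ and $g'=\lambda(b)$. It falls under the last case. As the order is bi-invariant, any pair of top degree with the same product $hg'$ has the same $h$ and $g'$. So no other pair produces this normal word, and its coefficient is nonzero.
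\end{proof}

\begin{proposition}\label{hyp}
The group $H$ embeds in $\Gamma=\GL_n(R)/\Lambda^\times$, and this inclusion satisfies the hypotheses of Lemma \ref{proj}.
\end{proposition}

\begin{proof}
By Lemma \ref{bimod}, the group ring $\Lambda[H]$ is a direct summand of $M_n(R)$ as a $\Lambda[H]$-bimodule. So $H$ embeds in $\Gamma$, and an invertible matrix of degree $0$ is a unit of $\Lambda[H]$. Since $H$ is ordered, these units are the elements of $\Lambda^\times H$. The functions $\deg$, $\lambda$ and $\rho$ descend to $\Gamma$, where the elements of degree $0$ are exactly those of $H$.

Put $\pi(h)=h$ for $h\in H$ and $\pi(u)=\lambda(u)$ for $u\notin H$. Condition (a) holds. Let $K_1=K^{-1}K$. We claim that for $u,v\in\Gamma$,
\begin{equation}\label{angle}
\pi(u)^{-1}\pi(v)\notin K_1\quad\Longrightarrow\quad\deg(u^{-1}v)=\deg u^{-1}+\deg v.
\end{equation}
This is clear if $u$ or $v$ lies in $H$. Otherwise, Lemma \ref{add} applied to $u^{-1}u=1$ gives $\rho(u^{-1})\pi(u)\in K$. Hence $\rho(u^{-1})\pi(v)\notin K$, and Lemma \ref{add} gives (\ref{angle}).

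Let $\Theta=K_1K_1$ and fix $g\in\Gamma$. Call $u$ \emph{bad} if $\pi(u)^{-1}\pi(ug)\notin\Theta$. For a bad element, (\ref{angle}) gives $\deg g=\deg u^{-1}+\deg(ug)$. Suppose that $u$ and $v$ are bad and $\deg u^{-1}=\deg v^{-1}$. Then also $\deg(ug)=\deg(vg)$. Put $z=uv^{-1}$. At least one of $\pi(u)^{-1}\pi(z)$ and $\pi(z)^{-1}\pi(ug)$ lies outside $K_1$. By (\ref{angle}),
\[
\deg v^{-1}=\deg u^{-1}+\deg z\qquad\text{or}\qquad\deg(vg)=\deg z^{-1}+\deg(ug).
\]
In both cases $z\in H$. So the bad elements lie in at most $\deg g+1$ cosets, which proves (b).
\end{proof}

\section{Norms over free rings}\label{free}

Let $D$ be a division ring, and let $F$ be the free monoid or the free group on a finite nonempty set $X$. Put $Q=D[F]$, and let $M$ be the right module $Q^N$, where $N\ge3$. Every basis of $M$ has $N$ elements, since $Q$ maps onto $D$. For $q\in Q$, let $|q|$ be the largest word length in its support, with $|0|=-\infty$.

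\begin{definition}
A \emph{norm} on $M$ is a function
\[
\nu(v)=\max_j\,(|\phi_j(v)|+a_j),
\]
where the $a_j$ are real numbers and the $\phi_j:M\to Q$ are finitely many $Q$-linear forms that include the coordinates in some basis. A $Q$-basis $B$ of $M$ is \emph{$\nu$-orthogonal} if
\[
\nu\Big(\sum_{b\in B,\,h\in F}bh\,d_{b,h}\Big)=\max\{\nu(bh)\mid d_{b,h}\ne0\}
\]
for all finitely supported families $d_{b,h}\in D$.
\end{definition}

Norms are closed under finite maxima and addition of constants. Any two differ by a bounded function on $M\setminus\{0\}$, because every linear form is a left combination of coordinates.

\begin{lemma}\label{matroid}
For every norm $\nu$ there are a $D$-vector space $V$ and a map $\theta:M\setminus\{0\}\to V$, whose image spans $V$, such that a set $B\subset M\setminus\{0\}$ is a $\nu$-orthogonal basis if and only if $(\theta(b))_{b\in B}$ is a basis of $V$. In particular, $\nu$-orthogonal bases exist, and they are the bases of a matroid of rank $N$.
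\end{lemma}

\begin{proof}
\emph{Case (i): $F$ is a free monoid.} Put $W_r=\{\nu\le r\}/\{\nu<r\}$. The set of values of $\nu$ is well ordered. So $B$ is an orthogonal basis exactly when, for every $r$, the elements $bh$ with $\nu(b)+|h|=r$ give a basis of $W_r$. Since $\nu(\sum_{x\in X}v_xx)=1+\max\nu(v_x)$, the map
\[
\bigoplus_{x\in X}W_{r-1}\to W_r,\qquad(v_x)\mapsto\sum v_xx,
\]
is injective. Let $V_r$ be its cokernel. By induction on $r$, the condition on $B$ says that, for every $r$, its elements of norm $r$ give a basis of $V_r$. Take $V=\bigoplus V_r$, and let $\theta(v)$ be the class of $v$ in $V_{\nu(v)}$.

\emph{Case (ii): $F$ is a free group.} Let $T$ be the metric Cayley tree with $d(h,g)=|hg^{-1}|$, on which $F$ acts from the right. The \emph{support} of $v\in M$ is the set of pairs $(j,h)$ such that $h$ occurs in $\phi_j(v)$. We regard the pair $(j,h)$ as located at the vertex $h$. For a finite nonempty set $S$ of pairs, define a function on $T$ by
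\[
\beta_S(p)=\max_{(j,h)\in S}(a_j+d(h,p)).
\]
On an edge with endpoints $g,g'$, it is the maximum of $\beta_S(g)-d(g,p)$ and $\beta_S(g')-d(g',p)$. So inequalities between these functions can be tested at vertices. Let $\mathcal B$ be the set of all $\beta_S$, ordered pointwise. Each element has only finitely many elements below it. The group $F$ acts freely on $\mathcal B$, since the minimum set of each $\beta_S$ is compact and nonempty.

Write $\beta_v$ for the function given by the support of $v\ne0$, so that $\beta_v(g)=\nu(vg^{-1})$. Let $M_\beta$ be the $D$-subspace consisting of $0$ and all $v$ with $\beta_v\le\beta$. Let $M'_\beta$ be the sum of the $M_{\beta'}$ with $\beta'\le\beta$, $\beta'\ne\beta$. Let $V$ be the direct sum of the spaces $M_\beta/M'_\beta$ over a set of representatives of $\mathcal B/F$. Define $\theta(v)$ as the class of the translate $vh$ for which $\beta_{vh}$ is a representative.

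If $B$ is an orthogonal basis, then $M_\beta$ has the basis $\{bh\mid\beta_{bh}\le\beta\}$. Hence $\theta$ maps $B$ to a basis of $V$.

Conversely, suppose that $\theta$ maps $B$ to a basis. Let $C$ be the family $(bh)_{b\in B,h\in F}$. For each $\beta$, the members $c$ of $C$ with $\beta_c=\beta$ give a basis of $M_\beta/M'_\beta$. By induction, those with $\beta_c\le\beta$ span $M_\beta$. In particular, each $v$ is a combination of members of norm at most $\nu(v)$. It remains to show that $C$ is linearly independent over $D$.

Suppose not. Choose a relation $\sum c\,d_c=0$, with all $d_c\ne0$, for which $\gamma=\max\beta_c$ is minimal in $\mathcal B$. Reducing modulo $M'_\gamma$ shows that no $\beta_c$ equals $\gamma$. Let $\gamma$ attain its minimum $r$ at $o\in T$. Call a pair $(j,h)$ \emph{extreme} if $a_j+d(h,o)=r$. If $\beta_S\le\gamma$, then
\begin{equation}\label{branch}
\beta_S\ne\gamma\iff\text{the extreme pairs of $S$ all lie in one component of }T\setminus\{o\}.
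\end{equation}
Indeed, if they do, then $\beta_S<r$ at points of that component close to $o$. If they do not, then for each $p$ some extreme pair $(j,h)\in S$ has $o\in[h,p]$. Thus $\beta_S(p)\ge r+d(o,p)\ge\gamma(p)$, as $\gamma$ is $1$-Lipschitz.

By (\ref{branch}), each $c$ in the relation has all its extreme pairs in one component. Choose a component $T'$ containing an extreme pair of some $c$. Let $v$ be the sum of the terms $c\,d_c$ that have an extreme pair in $T'$. Since $-v$ is the sum of the other terms, the support of $v$ has no extreme pair at all. Hence $v$ is a combination of members $c'$ with $\beta_{c'}\le\gamma$ and no extreme pairs. Comparing the two expressions for $v$ gives a nontrivial relation whose extreme pairs all lie in $T'$. By (\ref{branch}), this contradicts the minimality of $\gamma$.
\end{proof}

Let $\mathcal Y$ be the simplicial complex whose vertices are the norms that are integer-valued on $M\setminus\{0\}$. Its simplices are the chains of distinct vertices
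\[
\sigma:\quad\nu_0\le\nu_1\le\dots\le\nu_p\quad\text{with }\nu_p\le\nu_0+1.
\]
The group $\GL_N(Q)$ acts on $\mathcal Y$. To $\sigma$ we attach the norm
\[
\nu_\sigma=\max_i\Big(\nu_i-\frac{i}{p+1}\Big),\qquad\text{which satisfies}\quad\nu_i=\Big\lfloor\nu_\sigma+\frac{i}{p+1}\Big\rfloor.
\]
These formulas show that $\sigma$ and $\nu_\sigma$ have the same stabilizer. They also show that a basis is $\nu_\sigma$-orthogonal if and only if it is orthogonal for every vertex of $\sigma$.

Let $U$ be the simplicial complex of nonempty proper subsets of bases of $M$. Part (ii) below goes back to Cohn \cite{co2}.

\begin{proposition}\label{building}
\begin{enumerate}
\item[(i)] The complex $\mathcal Y$ is contractible.
\item[(ii)] Every element of $\GL_N(Q)$ is an element of $E_N(Q)$ times a diagonal matrix.
\item[(iii)] Some $(N-3)$-acyclic $\GL_N(Q)$-space maps equivariantly to $U$.
\end{enumerate}
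\end{proposition}

\begin{proof}
(i) Fix a vertex $\mu$, and put $f_t(\nu)=\max(\nu,\mu+t)$ for $t\in\Z$. For a simplex $\sigma$ as above and any $i$,
\[
f_t(\nu_0)\le\dots\le f_t(\nu_i)\le f_{t+1}(\nu_i)\le\dots\le f_{t+1}(\nu_p)\le f_t(\nu_0)+1.
\]
So $f_t$ is simplicial, and the usual triangulation of a prism gives a homotopy $f_t\simeq f_{t+1}$. On a finite subcomplex, $f_t$ is the inclusion for $t\ll0$ and is constant for $t\gg0$.

(ii) Every basis is orthogonal for some vertex. Adjacent vertices have a common orthogonal basis, and any two bases of a matroid are joined by exchanges of single elements. Since $\mathcal Y$ is connected, any two bases of $M$ are joined by such exchanges. An exchange, or a reordering, is given by a product of elementary and diagonal matrices. The diagonal matrices normalize $E_N(Q)$.

(iii) Let $U_\sigma\subset U$ consist of the nonempty proper subsets of $\nu_\sigma$-orthogonal bases. By Lemma \ref{matroid}, it is the $(N-2)$-skeleton of the independence complex of a matroid of rank $N$. For finite matroids this complex is shellable (cf.\ \cite{bj}), so a direct limit argument shows that $U_\sigma$ is $(N-3)$-connected. We have $U_\tau\subset U_\sigma$ when $\sigma\subset\tau$. Hence
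\[
Z=\bigcup_\sigma\sigma\times U_\sigma
\]
is an invariant subcomplex of the cell complex $\mathcal Y\times U$, with fibre $U_\sigma$ over the interior of $\sigma$. Filtering by the skeleta of $\mathcal Y$ gives a spectral sequence with $E^1_{pq}=\bigoplus_{\dim\sigma=p}\Ho_q(U_\sigma)$. Its bottom row is the chain complex of $\mathcal Y$, and the rows $1\le q\le N-3$ vanish. So $Z$ is $(N-3)$-acyclic by (i), and it projects to $U$.
\end{proof}

\section{Proofs}

Suppose that $E_n(R)\le G\le\GL_n(R)$. For an ideal $I$, put $G(I)=G\cap(I_n+M_n(I))$. This normal subgroup contains $e_{12}(I)$, so it is finite exactly when $I$ is. It is abelian if $I$ has square zero, and locally finite if $I$ is locally finite. By Lemma \ref{std}, the group $G$ is therefore $L^2$-acyclic whenever $R$ has an infinite ideal of one of these two kinds.

\begin{proof}[Proof of Theorem \ref{main}]
We first simplify the ring. The sum $\Delta$ of all finite ideals is locally finite, so we may assume that it is finite. A matrix over $R$ then has finite kernel if and only if its reduction modulo $\Delta$ does. By Lemma \ref{std}(iv), we may replace $R$ and $G$ by $R/\Delta$ and $G/G(\Delta)$.

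Now every nonzero ideal is infinite. So we may assume that $R$ is semiprime and has no nonzero locally finite ideal. By Lemma \ref{lf}, every nonzero set $bRa$ is infinite. In particular, a homomorphism of free modules with finite kernel is injective.

A direct sum $I_1\oplus\dots\oplus I_r$ of nonzero ideals gives a normal subgroup $G(I_1)\times\dots\times G(I_r)$ with infinite factors. If $r$ can be arbitrarily large, then $G$ is $L^2$-acyclic by Lemma \ref{std}. So we may also assume that $r$ is bounded.

If $R$ is $k$-rigid for every $k$, put $j=n-2$ and $a=1$, as in \cite{jy}. Otherwise, let $j\ge1$ be arbitrary and take $a$ from Proposition \ref{small}. It suffices to prove that $b_i^{(2)}(G)=0$ for $i\le j$.

Let $G$ act on rows, and let $U$ be the $j$-skeleton of the full simplex on the orbit of $v=(a,0,\dots,0)$. This complex is $(j-1)$-acyclic. Up to translation, any simplex is $\tau=\{v,v_1,\dots,v_j\}$, with repetitions allowed. All entries of the $v_i$ lie in $aR$. There is a column $u$ with first entry zero such that
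\[
v_1u=\dots=v_ju=0\qquad\text{and}\qquad uRa\ne0.
\]
In the first case this follows from $(n-1)$-rigidity. In the second, apply Proposition \ref{small} to the map $u\mapsto(v_iu)_i$ on columns $u=(0,x,y,0,\dots,0)^T$.

Let $W$ be the left module spanned by $\tau$. The elements of $G$ acting trivially on $W$ and on $R^n/W$ form an abelian normal subgroup of $G_\tau$. It contains the matrices $I_n+urv$ for $r\in R$. Indeed, they act in this way, and they lie in $E_n(R)$ because they differ from $I_n$ only below the diagonal in the first column. There are infinitely many of them, since $uRa$ is infinite. Thus $G_\tau$ is $L^2$-acyclic, and Lemma \ref{crit} applies with $Z=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We show that $R$ is $2$-rigid. Suppose that $(x,y)\mapsto ax+by$ has finite kernel. Let $C$ be a finite set of words in two symbols $s,t$, none of which is a prefix of another. Sorting by the first symbol and using induction on length, we see that the map $R^C\to R$, $(x_w)\mapsto\sum w(a,b)x_w$, has finite kernel.

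By hypothesis there is a nontrivial relation $\sum c_w\,w(a,b)=0$ with scalar coefficients. For $l$ larger than all the lengths $|w|$, the words $ws^lt$ form a set $C$ as above. The kernel then contains $(c_wx)_w$ for every $x\in R$, and so is infinite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The ring $R$ of Section \ref{dom} is a finitely generated domain containing $\Lambda$, by Lemmas \ref{basis} and \ref{domain}. Given $n\ge4$ and $i\ge2$, choose $m$ with $(n_m,k_m)=(n,i)$ and put $H=H_m$. Let $\bar G$ be the image of $G$ in $\Gamma=\GL_n(R)/\Lambda^\times$. Consider the maps
\[
\Ho_i([H,H];\N\Gamma)\to\Ho_i(H;\N\Gamma)\to\Ho_i(\Gamma;\N\Gamma).
\]
The first has infinite-dimensional image by Lemma \ref{sb}. The second has finite-dimensional kernel by Proposition \ref{hyp} and Lemma \ref{proj}. So the composite has infinite-dimensional image. By Lemma \ref{comm}, it factors through $\Ho_i(\bar G;\N\Gamma)$. Hence $b_i^{(2)}(\bar G)=\infty$. Since $\Lambda^\times$ is finite, $b_i^{(2)}(G)=\infty$.
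\end{proof}

\begin{remark}
The construction also works with a single pair $(n,k)$ and $T_1=\emptyset$. The resulting domain is finitely presented when $\SB_k$ is, which holds for $k\ge3$. So for every $n\ge5$, vanishing up to degree $n-2$ already fails over a finitely presented domain.
\end{remark}

For the last theorem we need a version of the conjugation argument used for localizations by Suslin \cite{su}.

\begin{lemma}\label{loc}
Let $n\ge3$, let $R\subset\hat R$ be rings, and let $\Sigma\subset R$ be a multiplicative monoid of units of $\hat R$. Suppose that for every finite $S\subset\hat R$ there are $s,t\in\Sigma$ with $Ss\subset R$ and $tS\subset R$. Then for every $g\in E_n(\hat R)$ there are $s,t\in\Sigma$ such that $g\,e_{ij}(a)\,g^{-1}\in E_n(R)$ for all $a\in sRt$ and $i\ne j$.
\end{lemma}

\begin{proof}
Let $E(s,t)$ be the group generated by all $e_{ij}(a)$ with $a\in sRt$. We show that for any $s,t\in\Sigma$ there are $s',t'\in\Sigma$ with $gE(s',t')g^{-1}\subset E(s,t)$. It suffices to treat $g=e_{kl}(q)$.

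Choose $s_1,t_1\in\Sigma$ with $s_1,qs_1\in sR$ and $t_1,t_1q\in Rt$. Let $a\in s_1Rt_1$ and $(i,j)\ne(l,k)$. Then $ge_{ij}(a)g^{-1}$ is the product of $e_{ij}(a)$ with $I_n$, $e_{kj}(qa)$ or $e_{il}(-aq)$, so it lies in $E(s,t)$. For the remaining position, take a third index $p$ and write
\[
e_{lk}(s_1t_1s_1rt_1)=[e_{lp}(s_1t_1),\,e_{pk}(s_1rt_1)].
\]
Thus we can take $s'=s_1t_1s_1$ and $t'=t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $R$ is a directed union of subrings $R'$, then $G$ is the directed union of the groups $G\cap\GL_n(R')$. By Lemma \ref{std}(ii), we may therefore assume that $F$ is finitely generated and $\Lambda$ is noetherian.

(i) A nonzero square-zero ideal of $\Lambda$ generates an infinite square-zero ideal of $R$, so we may assume that $\Lambda$ is semiprime. Let $\Sigma$ be the set of regular elements of $\Lambda$. By Goldie's theorem (cf.\ \cite{la}, \S11), $\Lambda$ has a two-sided ring of fractions with respect to $\Sigma$, and this ring is semisimple. Write it as $M_d(D)\times\Lambda'$, with $D$ a division ring and $\Lambda'$ possibly zero. Put $Q=D[F]$ and $N=nd$. Lemma \ref{loc} applies to $\hat R=M_d(Q)\times\Lambda'[F]$, and
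\[
G\le\GL_n(\hat R)=\GL_N(Q)\times\GL_n(\Lambda'[F]).
\]
Through the first factor, $G$ acts on the complex $U$ of Section \ref{free}. By Proposition \ref{building}(iii) and Lemma \ref{crit}, it suffices to show that every simplex stabilizer $G_\tau$ is $L^2$-acyclic.

Let $W\subset Q^N$ be the span of $\tau$. Let $A$ consist of the elements of $G\cap(\GL_N(Q)\times1)$ that act trivially on $W$ and on $Q^N/W$. It is an abelian normal subgroup of $G_\tau$, and we show that it is infinite. By Proposition \ref{building}(ii), there is $g\in E_N(Q)\times1\le E_n(\hat R)$ such that $g^{-1}W$ is spanned by the first $p$ standard vectors, where $1\le p<N$. Choose $s,t$ for $g$ as in Lemma \ref{loc}.

Let $\epsilon_{ij}$ be the matrix units of $M_d(D)$. Take $s',t'\in\Sigma$ with $\epsilon_{1i}s'\in s\Lambda$ and $t'\epsilon_{jd}\in\Lambda t$ for all $i,j$. Since $s't'$ is invertible in the ring of fractions, some element $a=\epsilon_{1i}s't'\epsilon_{jd}\in s\Lambda t$ is nonzero. For $h\in F$, the matrix $e_{1n}(ah)$ is an elementary matrix of $\GL_N(Q)\times1$ in position $(1,N)$. So the infinitely many elements $g\,e_{1n}(ah)\,g^{-1}$ lie in $A$.

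(ii) Now take $\hat R=Q=\Q[F]$, $N=n$ and $\Sigma=\Z\setminus\{0\}$. The group $G$ acts on the contractible complex $\mathcal Y$. By Lemma \ref{crit}, it suffices to show that each stabilizer $G_\sigma$ is $L^2$-acyclic.

Take a $\nu_\sigma$-orthogonal basis $b_1,\dots,b_n$, with norms $r_1\le\dots\le r_n$. Then
\[
\nu_\sigma\Big(\sum b_iq_i\Big)=\max_i\,(r_i+|q_i|).
\]
The units of $Q$ are scalars. By Proposition \ref{building}(ii), we may therefore rescale the $b_i$ so that they are the columns of some $g\in E_n(Q)$. Then $G_\sigma=G\cap gPg^{-1}$, where $P$ consists of the invertible matrices which, together with their inverses, have $(i,j)$ entries of degree at most $r_j-r_i$.

Suppose that $r_1<r_n$. Then $P$ is block upper triangular. Its block unipotent elements form a nilpotent normal subgroup containing $e_{1n}(\Q)$. By Lemma \ref{loc}, the conjugate of this subgroup by $g$ meets $G$ in an infinite group. Hence $G_\sigma$ is $L^2$-acyclic.

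Suppose finally that $r_1=r_n$, so that $P=\GL_n(\Q)$. Let $g(0)$ be the constant term of $g$. Replacing $g$ by $g\,g(0)^{-1}$, we may assume that $g(0)=I_n$. Taking constant terms then embeds $G_\sigma$ in $\GL_n(\Z)$. By Lemma \ref{loc}, the image contains all $e_{ij}(l)$ for some integer $l\ne0$. For $n\ge3$ these matrices generate a subgroup of finite index in $\SL_n(\Z)$ (cf.\ \cite{ti}), and $\SL_n(\Z)$ is $L^2$-acyclic (cf.\ \cite{ec}, Example 2.5). By Lemma \ref{std}(iv), so is $G_\sigma$.
\end{proof}

\end{document}
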